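# A second-moment proof of Krebs' oracle inequality for series regression on mixing random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krebs proved an oracle inequality for hard-thresholded orthogonal series regression on a strongly mixing random field with an arbitrary design distribution. His proof uses Bernstein inequalities for random fields, covering numbers, ghost samples and peeling. We give a short proof whose only probabilistic tool is a variance bound. Every finite-dimensional function space has a bounded orthonormal basis once it is damped on a set of small measure, and a truncated estimator can afford to ignore that set. The proof keeps the leading constant 4, gives a smaller remainder, and needs only a fourth moment of the noise. We also recover Krebs' consistency theorem, without stationarity.

## 1. Introduction

### 1.1 Setting

Let $Z_s=(X_s,Y_s)\in\mathbb R^d\times\mathbb R$, $s\in\mathbb Z^N$, have a common law $P$ with $EY_s^2<\infty$. Let $\mu$ be the law of $X_s$ and put $m(x)=E[Y_s\mid X_s=x]$. Let $\alpha(q)$ be the supremum of $|\Pr(F\cap F')-\Pr(F)\Pr(F')|$ over events determined by two sets of sites at sup-norm distance at least $q$. We assume throughout that
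$$\alpha(q)\le c_0e^{-c_1q}\qquad(q\ge0),$$
where $c_1>0$. Unless stated otherwise, $C$ denotes constants depending only on $N,c_0,c_1$.

We regard all functions as functions of $z=(x,y)$. In particular $y$ is a function, and so is the noise $\xi=y-m$. For $I\subset\mathbb Z^N$ with $2\le n=|I|<\infty$, write
$$Pu=\int u\,dP,\qquad P_Iu=\frac1n\sum_{s\in I}u(Z_s),$$
$$\|u\|^2=Pu^2,\qquad \|u\|_I^2=P_Iu^2,\qquad \langle u,v\rangle_I=P_I(uv).$$
For vectors and matrices, $|\cdot|$ is the Euclidean (Frobenius) norm.

Let $\mathcal F=\operatorname{span}(g_1,\dots,g_K)\subset L^2(\mu)$. Choose, measurably from the data, functions $f_j\in\mathcal F$ that form an orthonormal basis of $\mathcal F$ for $\langle\cdot,\cdot\rangle_I$, modulo functions vanishing on the sample. The estimator is
$$a_j=\langle y,f_j\rangle_I,\qquad \tilde m=\sum_j a_j1\{|a_j|>\lambda\}f_j,\qquad \hat m=T_\beta\tilde m,$$
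where $\lambda\ge0$ and $T_\beta$ truncates to $[-\beta,\beta]$. For $f\in\mathcal F$, let $|f|_0\le K$ be the number of $j$ with $\langle f,f_j\rangle_I\neq0$.

Krebs [1] considers two bases.

* The *Gram–Schmidt basis* is obtained by orthonormalizing $g_1,\dots,g_K$ in order.
* The *design-adapted Haar basis* starts with the normalized indicators of $M$ disjoint root cubes ($M=(2w_k)^d$ in [1]), omitting those without sample points. For each dyadic subcube $Q$ above a fixed finest level, it contains at most $2^d-1$ wavelets. On the sample, these wavelets and $1_Q$ span the indicators of the $2^d$ children of $Q$.

In the Haar case, $\mathcal P_u$ is the set of partitions obtained from the root cubes by $u-1$ successive splits of such a cube into its children.

### 1.2 The theorem to be proved

The main result of [1] is Theorem 3.2 there. Part (c) below is its variant, Theorem 3.3.

**Theorem K.** *Let $I=\prod_{i=1}^N\{1,\dots,n_i\}$ with all $n_i\ge2$, and put $\ell_I=\prod_i\log n_i$. Suppose $Y_s=m(X_s)+\varsigma(X_s)\epsilon_s$ with $m$ and $\varsigma$ bounded. Suppose the $\epsilon_s$ are identically distributed with mean $0$ and variance $1$, are independent of $X$, and satisfy $\Pr(|\epsilon_s|>t)\le\kappa_0e^{-\kappa_1t^\tau}$ for some $\kappa_0,\kappa_1,\tau>0$. Let $\beta=\|m\|_\infty$.*

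*(a) For the Gram–Schmidt basis,*
$$E\|\hat m-m\|^2\le4\min_{1\le u\le K}\Big\{\lambda^2u+\inf_{f\in\operatorname{span}(g_1,\dots,g_u)}\|f-m\|^2\Big\}+C'\,\frac{K^{1+2/\tau}\,\ell_I^{3+4/\tau}}{n^{1/(N+1)}},$$
*where $C'$ depends only on $\|m\|_\infty,\|\varsigma\|_\infty,N,c_0,c_1,\kappa_0,\kappa_1,\tau$.*

*(b) For the Haar basis, the same bound holds with the minimum replaced by*
$$\min_u\Big\{\lambda^2\big(M+(2^d-1)(u-1)\big)+\min_{\pi\in\mathcal P_u}\ \inf_{f\in\operatorname{span}\{1_Q:\,Q\in\pi\}}\|f-m\|^2\Big\}.$$

*(c) If $|\epsilon_s|\le B'$ and $\beta=\|m\|_\infty+\|\varsigma\|_\infty B'$, the remainder can be replaced by $C'K\ell_I^3\,n^{-1/(N+1)}$, where $C'$ depends on $B'$ instead of $\kappa_0,\kappa_1,\tau$.*

The condition $n_i\ge2$ is implicit in [1]: the remainder vanishes otherwise, and the concentration inequalities there assume $n_i\ge e^2$. We have omitted further hypotheses of [1] that we do not need, namely comparable side lengths, nested dense spaces, and growth conditions on $K$ and $\lambda$.

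### 1.3 Earlier work

Theorem K extends work of Kohler [3] on independent data. The only earlier proof I know is that of [1]. It combines:

* Bernstein inequalities for bounded and unbounded random fields;
* Haussler's covering bound for Vapnik–Chervonenkis classes;
* an independent ghost sample and Theorems 9.1 and 11.4 of [4];
* a peeling argument of van de Geer.

Krebs [2] also uses covering numbers to treat least squares without thresholding. Under $\alpha$-mixing he obtains the leading constant 8 and the remainder $K(\log n)\,n^{-1/(2N)}$.

Other methods need hypotheses that Theorem K lacks. Coupling requires $\beta$-mixing [2, 5]. The distribution-free analysis of truncated least squares in [6] requires independent data. The short Gram-matrix arguments of Newey [7], Cohen, Davenport and Leviatan [8], and Chen and Christensen [9] require a bound on $\sup_x\sum_j\psi_j(x)^2$ for an $L^2(\mu)$-orthonormal basis $(\psi_j)$. Here that supremum can be infinite. Even for Haar functions it is the reciprocal of the smallest positive cell mass, which is not controlled.

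### 1.4 What is new

We show that the elementary Gram-matrix argument works for every space and every design, after a reweighting that appears only in the proof. The estimator is unchanged.

**Theorem 1.** *Suppose $|m|\le\beta$ and $E[\xi(Z_s)^4\mid X_s]\le\sigma^4$ almost surely. For every $I$ with $|I|=n\ge2$, every basis $(f_j)$ as above, and every $f\in\mathcal F$,*
$$E\|\hat m-m\|^2\le4\big(\|f-m\|^2+\lambda^2E|f|_0\big)+C(\beta^2+\sigma^2)\,\frac{K(\log n)^N}{\sqrt n}.$$

This implies Theorem K. Up to logarithms, it improves $K^{1+2/\tau}$ to $K$ and $n^{-1/(N+1)}$ to $n^{-1/2}$. The noise need not be independent of the design, and mixing is used only between pairs of single sites. We do not claim that the remainder is optimal.

Sections 2 and 3 contain the complete proofs of Theorem 1 and Theorem K. They use none of the tools listed above. They also avoid a step of [1] that needs further justification: in the proofs of Theorem A.7 and Lemma A.8 there, inequalities for fixed functions are applied to a cover that depends on the sample.

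Section 4 is a supplement, not needed for Theorem K. It proves the other theorem of [1], on consistency.

## 2. Three lemmas

In a finite-dimensional space of functions, those that vanish $\mu$-a.e. all vanish outside one null set. The sample almost surely avoids that set. We may therefore identify functions in such a space when they agree a.e.

### 2.1 Damping a small set

The first lemma is the key step. For finite matrices it is the coherence-reducing reweighting of Cohen, Lee, Musco, Musco, Peng and Sidford [10, Lemma 1]. Herremans and Adcock [11] give a regularized version for piecewise Lipschitz functions on compact sets. We follow the iterative idea of [10], but update all points at once. This keeps the weights positive at each stage and works for any measure.

**Lemma 1.** *Let $V\subset L^2(\mu)$ have dimension $D<\infty$, and let $L>0$. There is a measurable $w:\mathbb R^d\to[0,1]$ with $\mu(w<1)\le D/L$ such that the space $wV$ has an $L^2(\mu)$-orthonormal basis $\psi=(\psi_1,\dots,\psi_p)^\top$, $p\le D$, with $|\psi(x)|^2\le L$ for all $x$.*

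*Proof.* Fix representatives of a basis of $V$, so that the elements of $V$ are defined everywhere. For a measurable weight $0<w\le1$, put
$$\Lambda_w(x)=\max\{h(x)^2:\ h\in V,\ \|wh\|\le1\}.$$
Decreasing $w$ increases $\Lambda_w$. If $h_1,\dots,h_D$ is an orthonormal basis of $V$ for the norm $h\mapsto\|wh\|$, then $\Lambda_w=\sum_i h_i^2$. Hence $\Lambda_w$ is finite and measurable, and
$$\int w^2\Lambda_w\,d\mu=D.$$

Define positive weights by
$$w_0=1,\qquad w_{j+1}^2=\min(1,\,L/\Lambda_{w_j}),$$
with $L/0=\infty$. By induction they decrease. Let $w$ be their limit.

Wherever $w_{j+1}<1$, we have $w_{j+1}^2\Lambda_{w_{j+1}}\ge w_{j+1}^2\Lambda_{w_j}=L$. Markov's inequality gives $\mu(w_{j+1}<1)\le D/L$. These sets increase to $\{w<1\}$, so $\mu(w<1)\le D/L$.

For all $x$ and all $h\in V$, we have $w_{j+1}(x)^2h(x)^2\le L\|w_jh\|^2$. Dominated convergence gives $w(x)^2h(x)^2\le L\|wh\|^2$. For an orthonormal basis $\psi$ of $wV$, this says that $(b\cdot\psi(x))^2\le L|b|^2$ for all $b\in\mathbb R^p$. Take $b=\psi(x)$. ∎

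### 2.2 The variance of an average

We use Davydov's inequality [12]: if real random variables $W,W'$ are determined by sets of sites at distance at least $q$, then
$$|\operatorname{Cov}(W,W')|\le8\,\alpha(q)^{1/2}\,(EW^4)^{1/4}(EW'^4)^{1/4}.\tag{1}$$
For completeness, here is Rio's argument [13]. Normalize both fourth moments to 1. In Hoeffding's identity $\operatorname{Cov}(W,W')=\iint\operatorname{Cov}(1_{W>a},1_{W'>b})\,da\,db$, the integrand has absolute value at most $\min(\alpha(q),a^{-4},b^{-4})$. This bound integrates to $\int_0^{\alpha(q)}4t^{-1/2}dt=8\alpha(q)^{1/2}$.

**Lemma 2.** *For every vector-valued function $U$ with $P|U|^4<\infty$ and every integer $q\ge0$,*
$$E|P_IU-PU|^2\le\frac Cn\Big(q^N\,P|U|^2+e^{-c_1q/4}\,(P|U|^4)^{1/2}\Big).$$

*Proof.* First let $U$ be scalar, so the left side is $n^{-2}\sum_{s,t\in I}\operatorname{Cov}(U(Z_s),U(Z_t))$. Fix $s$. At most $(2q)^N$ sites $t$ are at distance less than $q$ from $s$, and each contributes at most $PU^2$. By (1), the others contribute in total at most
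$$8(c_0PU^4)^{1/2}\sum_{t\in\mathbb Z^N,\ \|t\|_\infty\ge q}e^{-c_1\|t\|_\infty/2}\le Ce^{-c_1q/4}(PU^4)^{1/2}.$$

For vector-valued $U$, apply the scalar case to $\gamma\cdot U$ and average over a standard Gaussian vector $\gamma$. The claim follows from $E_\gamma(\gamma\cdot u)^2=|u|^2$, $E_\gamma(\gamma\cdot u)^4=3|u|^4$ and Jensen's inequality. ∎

### 2.3 Thresholding

The last lemma is deterministic. It is the usual comparison with the ideal risk of Donoho and Johnstone [14]. Let $\Pi u=\sum_j\langle u,f_j\rangle_If_j$ be the empirical projection onto $\mathcal F$.

**Lemma 3.** *For every function $v$ and every $f\in\mathcal F$,*
$$\|\tilde m-v\|_I\le\big(\|f-v\|_I^2+\lambda^2|f|_0\big)^{1/2}+\|\Pi(y-v)\|_I.$$

*Proof.* Put $\theta_j=\langle v,f_j\rangle_I$. Then
$$\big|a_j1\{|a_j|>\lambda\}-\theta_j\big|\le\min(|\theta_j|,\lambda)+|a_j-\theta_j|.$$
This is clear if $|a_j|>\lambda$. Otherwise the left side is $|\theta_j|$, which is at most $\lambda+|a_j-\theta_j|$. By Pythagoras and the triangle inequality,
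$$\|\tilde m-v\|_I\le\Big(\|v-\Pi v\|_I^2+\sum_j\min(\theta_j^2,\lambda^2)\Big)^{1/2}+\|\Pi(y-v)\|_I.$$
With $b_j=\langle f,f_j\rangle_I$, we have $\min(\theta_j^2,\lambda^2)\le(b_j-\theta_j)^2+\lambda^21\{b_j\ne0\}$. Sum over $j$ and use Pythagoras again. ∎

## 3. Proof of the main theorem

### 3.1 Proof of Theorem 1

Apply Lemma 1 to $V=\mathcal F+\mathbb Rm$, which has dimension at most $2K$, with $L=\sqrt n/\log n$. The resulting $w$ and $\psi$ are deterministic. Put
$$A=\{w<1\},\qquad \Delta=|P_I(\psi\psi^\top)-\mathrm{Id}|,\qquad \rho=\|1_A\xi\|_I+\sqrt2\,|P_I(\xi\psi)|.$$

**Step 1: two uniform bounds when $\Delta\le1/2$.** For $h\in V$, write $wh=b\cdot\psi$. Then
$$\|wh\|^2=|b|^2\le2\,b^\top P_I(\psi\psi^\top)\,b=2\|wh\|_I^2\le2\|h\|_I^2.$$
For $g\in\mathcal F$, the function $|T_\beta g-m|$ is at most $|w(g-m)|$ outside $A$ and at most $2\beta$ on $A$. Hence
$$\|T_\beta g-m\|^2\le2\|g-m\|_I^2+4\beta^2\mu(A)\qquad(g\in\mathcal F).\tag{2}$$
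By Cauchy–Schwarz and $|b|\le\sqrt2\,\|h\|_I$, we also have
$$\langle\xi,h\rangle_I=\langle(1-w)\xi,h\rangle_I+b\cdot P_I(\xi\psi)\le\rho\,\|h\|_I\qquad(h\in\mathcal F).\tag{3}$$
Taking $h=\Pi\xi$ gives $\|\Pi\xi\|_I\le\rho$.

**Step 2: the error terms.** We have $\mu(A)\le2K/L$ and $E\|1_A\xi\|_I^2\le\sigma^2\mu(A)$. Since $P(\xi\psi)=0$ and $|\psi|^2\le L$, Lemma 2 with $q=0$ gives
$$E|P_I(\xi\psi)|^2\le C\sigma^2L/n.$$
The matrix $U=\psi\psi^\top$ satisfies $PU=\mathrm{Id}$, $|U|=|\psi|^2\le L$ and $P|U|^2\le L\,P|\psi|^2\le2KL$. Lemma 2 with $q=\lceil(4/c_1)\log n\rceil$ gives
$$E\Delta^2\le\frac Cn\Big(KL(\log n)^N+\frac{L^2}n\Big).$$
Substituting $L=\sqrt n/\log n$, we obtain
$$\mu(A)+E\Delta^2\le C\,\frac{K(\log n)^N}{\sqrt n},\qquad E\rho^2\le C\sigma^2\,\frac{K(\log n)^N}{\sqrt n}.\tag{4}$$

**Step 3: conclusion.** If $\Delta\le1/2$, apply (2) to $g=\tilde m$, and then Lemma 3 with $v=m$. If $\Delta>1/2$, use $\|\hat m-m\|^2\le4\beta^2\le16\beta^2\Delta^2$. In either case,
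$$\|\hat m-m\|^2\le4\big(\|f-m\|_I^2+\lambda^2|f|_0\big)+4\rho^2+4\beta^2\mu(A)+16\beta^2\Delta^2.$$
Take expectations, and use $E\|f-m\|_I^2=\|f-m\|^2$ and (4). ∎

### 3.2 Proof of Theorem K

Theorem 1 applies with $\sigma^4=\|\varsigma\|_\infty^4E\epsilon_s^4$. Here $E\epsilon_s^4\le\int_0^\infty4t^3\kappa_0e^{-\kappa_1t^\tau}dt$, and $E\epsilon_s^4\le B'^4$ in case (c).

*The remainder.* Since $\ell_I\ge(\log2)^N$,
$$\frac{(\log n)^N}{\sqrt n}\le C\,\frac{\ell_I}{n^{1/(N+1)}}.\tag{5}$$
For $N=1$ the two fractions are equal, and for $N\ge2$ we have $1/(N+1)<1/2$. As $K\ge1$ and $\ell_I$ is bounded below, the remainder in Theorem 1 is at most each remainder in Theorem K, with $C'$ depending only on the stated parameters.

*The oracle term.* In case (a), $\operatorname{span}(g_1,\dots,g_u)$ is spanned on the sample by at most $u$ of the $f_j$. So $|f|_0\le u$ for $f$ in this span.

In case (b) we count as in [3]. The root indicators need at most $M$ basis functions, and each split needs at most $2^d-1$ more. So $|f|_0\le M+(2^d-1)(u-1)$ whenever $f\in\operatorname{span}\{1_Q:Q\in\pi\}$ with $\pi\in\mathcal P_u$.

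Taking the infimum over $f$ in Theorem 1 proves (a), (b) and (c). ∎

## 4. Supplement: consistency

We now assume only the setting of Section 1.1, so $m$ and the conditional variance may be unbounded.

**Theorem 2.** *Let $I_k$ be nested finite sets with $|I_k|\uparrow\infty$. Let the spaces $\mathcal F_k$, each spanned by $K_k$ functions, be nondecreasing with dense union in $L^2(\mu)$. Let $\beta_k\uparrow\infty$, and suppose*
$$K_k\lambda_k^2\to0,\qquad \beta_k^2K_k(\log|I_k|)^N|I_k|^{-1/2}\to0.$$
*Then the corresponding estimators satisfy $\|\hat m_k-m\|^2\to0$ in mean and almost surely.*

By (5), the second condition follows from the hypothesis $\beta_k^2K_k(\log\beta_k)\,\ell_{I_k}|I_k|^{-1/(N+1)}\to0$ of [1, Theorem 3.1]. So Theorem 2 contains that theorem. The stationarity of $Y$ and the extra growth condition imposed there for almost sure convergence are unnecessary.

In place of the ergodic theorem used in [1], we use the following lemma, proved at the end of this section.

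**Lemma 4.** *If $u\ge0$ and $Pu<\infty$, then $\limsup_kP_{I_k}u\le2Pu$ almost surely.*

*Proof of Theorem 2.* Fix $R>0$ and $f\in\bigcup_k\mathcal F_k$, and put
$$v(x)=E[T_RY_s\mid X_s=x],\qquad\eta=T_Ry-v,\qquad\zeta=y-T_Ry.$$
Then $|v|\le R$, $|\eta|\le2R$ and $\|m-v\|\le\|\zeta\|$. We can make $\|\zeta\|$ and $\|f-v\|$ arbitrarily small by choosing first $R$ and then $f$. For large $k$ we have $f\in\mathcal F_k$ and $\beta_k\ge R$, and Lemma 3 gives
$$\|\tilde m_k-v\|_{I_k}\le\|f-v\|_{I_k}+\|\zeta\|_{I_k}+\lambda_k\sqrt{K_k}+\|\Pi_k\eta\|_{I_k}.\tag{6}$$
Steps 1 and 2 of Section 3.1 do not involve the estimator. They apply with $(v,\eta,2R)$ in place of $(m,\xi,\sigma)$, and $w$ does not depend on $\beta$.

*Convergence in mean.* Repeating Step 3 with (6) gives
$$\limsup_kE\|\hat m_k-v\|^2\le8\big(\|f-v\|^2+\|\zeta\|^2\big).$$
Both the right side and $\|m-v\|$ can be made arbitrarily small.

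*Almost sure convergence.* We use geometric blocks, as in Etemadi's proof of the strong law [15]. Fix $0<\delta\le1$. Block $j$ is the finite set of $k$ with $(1+\delta)^j\le|I_k|<(1+\delta)^{j+1}$. For each nonempty block with $j$ large, construct $\psi,A,\Delta,\rho$ from its first set $I$ and its last space $\mathcal F$. Sample sizes within a block differ by a factor of at most 2. So the growth condition at the last index gives $\beta_k^2\mu(A)\to0$, uniformly over $k$ in the block.

Since $L\ge1$, the functions $\psi\psi^\top$, $\eta\psi$ and $1_A$ are bounded by $(1+2R)L$. By Lemma 2 with $q=0$, their averages over $I$ have mean square deviation $O(L^2/n)=O(j^{-2})$. This is summable, so $\Delta\to0$ and $\rho\to0$ almost surely.

Suppose $\Delta\le1/2$, and let $k$ be in the block. Then $I\subset I_k$ and $|I_k\setminus I|\le\delta|I|$. Thus $\|\cdot\|_I^2\le2\|\cdot\|_{I_k}^2$, and (2) gives
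$$\|\hat m_k-v\|^2\le4\|\tilde m_k-v\|_{I_k}^2+4\beta_k^2\mu(A).$$
Using (3) on $I$ and Cauchy–Schwarz on $I_k\setminus I$, we get $\langle\eta,h\rangle_{I_k}\le(\rho+2R\sqrt\delta)\|h\|_{I_k}$ for $h\in\mathcal F_k$. Hence $\|\Pi_k\eta\|_{I_k}\le\rho+2R\sqrt\delta$. By (6) and Lemma 4, almost surely
$$\limsup_k\|\hat m_k-v\|\le2\sqrt2\,\big(\|f-v\|+\|\zeta\|\big)+4R\sqrt\delta.$$
Choose $R$, then $f$ and $\delta$, to make this bound and $\|m-v\|$ arbitrarily small. ∎

*Proof of Lemma 4.* Enumerate $\bigcup_kI_k$ as $s_1,s_2,\dots$ so that each $I_k$ is an initial segment. Put $U_r=u(Z_{s_r})$ and $S_j=2^{-j}\sum_{r\le2^j}U_r$. As $u\ge0$, it suffices to prove $\limsup_jS_j\le Pu$ almost surely.

Let primes denote an independent copy of the field. We will show that $S_j-S_j'\to0$ almost surely. Fubini's theorem then gives constants $d_j$ with $S_j-d_j\to0$ almost surely. Fatou's lemma, along a subsequence realizing $\limsup d_j$, gives $\limsup d_j\le Pu$, as required.

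Let $e_r=(2^{-j}1\{r\le2^j\})_{j\ge0}\in\ell^2$, so that $|e_r|^2\le2/r^2$. Since $\sum_rE\min(1,U_r^2/r^2)\le2Pu$, we have
$$H_a:=\sum_{r\ge a}U_r^2|e_r|^2\to0\quad\text{almost surely as }a\to\infty.$$

Fix $q\ge1$ and a residue class $\Gamma$ of $\mathbb Z^N$ modulo $q$. Let $J=\{r\in[a,b]:s_r\in\Gamma\}$. We split $J$ by signs, a device used in [16, 17]. Given reals $t_r$ and signs $\varepsilon_r$, let $W_\pm$ be the sum of $t_rU_r$ over those $r\in J$ with $\varepsilon_r=\pm1$. Apply (1) to real and imaginary parts. Both numbers $|Ee^{i(W_+\pm W_-)}|$ are then within $32\alpha(q)^{1/2}$ of $|Ee^{iW_+}|\,|Ee^{iW_-}|$. Using $x^2\ge2x-1$, we obtain
$$\Big|E\exp\Big(i\sum_{r\in J}t_rU_r\Big)\Big|^2\ge2E\cos\Big(\sum_{r\in J}\varepsilon_rt_rU_r\Big)-1-128\,\alpha(q)^{1/2}.$$

Take $t_r=\gamma\cdot e_r$, where $\gamma$ is a sequence of independent standard normal variables. Average over $\gamma$, using $E_\gamma e^{i\gamma\cdot x}=e^{-|x|^2/2}$. Then average over independent fair signs, using Jensen's inequality. This gives
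$$E\exp\Big(-\frac12\Big|\sum_{r\in J}(U_r-U_r')e_r\Big|^2\Big)\ge2Ee^{-H_a/2}-1-128\,\alpha(q)^{1/2}.$$

Let $F_\Gamma$ be the event that $2^{-j}\sum_{r\le2^j,\ s_r\in\Gamma}(U_r-U_r')$ does not tend to 0. On $F_\Gamma$, the norm on the left tends to infinity as $b\to\infty$, for every fixed $a$. Letting $b\to\infty$ and then $a\to\infty$ yields $\Pr(F_\Gamma)\le128\,\alpha(q)^{1/2}$. There are $q^N$ residue classes, so
$$\Pr(S_j-S_j'\not\to0)\le128\,q^N\alpha(q)^{1/2}.$$
The right side tends to 0 as $q\to\infty$. ∎
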